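\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Distinguishing actions of finite groups]{Distinguishing actions of almost simple groups and of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distinguishing number $D(G,X)$ of a faithful action is the smallest number of labels in a labeling of $X$ preserved by the identity alone. Grech and Kisielewicz computed it for all actions of the symmetric groups. We compute it for all actions of all almost simple groups, and for all graphs with an almost simple automorphism group. For an arbitrary finite group $G\neq 1$ we prove that $\lambda<D(G,X)\leq\lceil e\lambda\rceil+7$, where $\lambda$ is the maximum of $|H|^{1/|\supp H|}$ over the nontrivial subgroups $H$ of $G$. The factor $e$ is best possible. The earlier bound of this kind had the factor $48$ and required transitivity.
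\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a finite set $X$. A labeling of $X$ is \emph{distinguishing} if no nonidentity element of $G$ preserves it. The \emph{distinguishing number} $D(G,X)$ is the smallest number of labels in such a labeling. For a graph $\G$ one puts $D(\G)=D(Aut(\G),V(\G))$. The notion is due to Albertson and Collins \cite{AC} for graphs and to Tymoczko \cite{Ty} for actions.

By the work of Cameron, Neumann and Saxl \cite{CNS}, Seress \cite{Se} and Dolfi \cite{Do}, this number is known for all primitive groups. Devillers, Harper and Morgan \cite{DHM} extended this to semiprimitive groups. Much less is known about intransitive actions. Building on Klav\v zar, Wong and Zhu \cite{KWZ}, Grech and Kisielewicz determined $D(G,X)$ for all actions of the symmetric groups \cite[Theorem~1.1]{GK}, and also for all actions of simple groups \cite{GKs}. Recently, Chen, Devillers, Morgan and Rober \cite{CDMR} treated the groups acting on complete bipartite and crown graphs which induce an alternating or symmetric group on each side.

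In this paper we go beyond \cite[Theorem~1.1]{GK} in two directions. The first is an exact result for all almost simple groups, that is, groups $T\leq G\leq Aut(T)$ with $T$ nonabelian simple. At little cost we allow $T$ to be quasisimple.

\begin{Theorem}\label{main}
Let $G$ act faithfully on $X$, and let $T$ be a quasisimple normal subgroup of $G$ with $C_G(T)\leq T$. Let $\Omega_1,\ldots,\Omega_k$ be the nontrivial orbits of $T$. Then $D(G,X)=2$ outside the following three cases.
\begin{enumerate}
\item $T=A_n$, and the $\Omega_i$ are pairwise equivalent $T$-sets of size $n$. Here
$$D(G,X)=\begin{cases}
\lceil\sqrt[k]{n}\,\rceil, & \text{if $G\neq T$ and $G$ has the same orbits as $T$,}\\
\lceil\sqrt[k]{n-1}\,\rceil, & \text{otherwise.}
\end{cases}$$
\item $k=1$, and the pointwise stabilizer $G_1$ of $X\setminus\Omega_1$ acts on $\Omega_1$ as one of the groups in Table~\ref{t:1}. Here $D(G,X)=D(G_1,\Omega_1)\in\{3,4\}$.
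\item $T=A_6$, $k=2$, and $\Omega_1,\Omega_2$ are inequivalent $T$-sets of size $6$. Here $D(G,X)=3$.
\end{enumerate}
\end{Theorem}

For $G=S_n$, $n\geq5$, this is \cite[Theorem~1.1]{GK} (the solvable groups $S_3$ and $S_4$ are not covered). For $G=T$ nonabelian simple it is the main result of \cite{GKs}. In the case of graphs it turns out that the exceptions found in \cite[Theorem~1.2]{GK} are the only ones in the whole class.

\begin{Theorem}\label{graphs}
Let $\G$ be a graph such that $Aut(\G)$ is almost simple or, more generally, is as in Theorem~\ref{main}. If $D(\G)\neq2$, then one of the following holds:
\begin{enumerate}
\item $Aut(\G)\cong S_n$ has $k$ equivalent orbits of size $n$ and fixes all other vertices, and $D(\G)=\lceil\sqrt[k]{n}\,\rceil$;
\item $\G$ is the Petersen graph or its complement, possibly with further vertices fixed by $Aut(\G)$, and $D(\G)=3$.
\end{enumerate}
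\end{Theorem}

The second direction removes all assumptions on the group. Write $\supp H$ for the set of points moved by $H$, and put
$$\lambda(G,X)=\max_{1\neq H\leq G}|H|^{1/|\supp H|}.$$
For $S_n$ acting on $k$ copies of $\{1,\ldots,n\}$ this equals $(n!)^{1/nk}$, which is close to $\sqrt[k]{n/e}$. So the roots in Theorem~\ref{main} are within a constant factor of $\lambda$. We show that this is a general law.

\begin{Theorem}\label{general}
For every faithful action of a finite group $G\neq1$,
$$\lambda(G,X)<D(G,X)\leq\lceil e\,\lambda(G,X)\rceil+7.$$
If the action is transitive of degree $n$, then $\lambda(G,X)=\sqrt[n]{|G|}$.
\end{Theorem}

The factor $e=2.718\ldots$ cannot be lowered, even with a larger additive constant, because the natural action of $S_n$ has $D/\lambda=n/\sqrt[n]{n!}\to e$.

The closest earlier result is that of Duyan, Halasi and Mar\'oti \cite[Theorem~1.2]{DuHM}. As a step in their proof of Pyber's base size conjecture they showed that $D(G,X)\leq48\sqrt[n]{|G|}$ for transitive groups. Theorem~\ref{general} gives
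$$D(G,X)<e\sqrt[n]{|G|}+8<11\sqrt[n]{|G|}.$$
It also responds to a question in \cite[Section~1]{DHM} about classes of permutation groups with bounded distinguishing number. These are exactly the classes for which there is a constant $c$ with $|H|\leq c^{|\supp H|}$ for all subgroups $H$ of their members.

Section~\ref{s:bl} recalls the results we use and shows that every permutation group has a block of one of four kinds. In Section~\ref{s:fr} we explain how to contract a block to a point. Theorem~\ref{general} is proved in Section~\ref{s:pr}, and Theorems~\ref{main} and~\ref{graphs} in Section~\ref{s:as}. The proofs depend on the classification of finite simple groups and on computer calculations only through Theorem~\ref{known} and standard facts from \cite{At}.

\section{Blocks and regular sets}\label{s:bl}

Groups act on the right, and $[m]=\{1,\ldots,m\}$. For $Z\subseteq X$ we denote by $G_Z$ the setwise stabilizer of $Z$, and by $G^Z$ the permutation group that $G_Z$ induces on $Z$. A set $S$ is \emph{regular} if $G_S=1$. Thus a nontrivial group has a regular set if and only if $D=2$. An abelian permutation group always has one: take a point from each orbit.

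A nonempty set $Z$ is a \emph{block} if each translate $Zg$ is equal to $Z$ or disjoint from it. We allow a block to meet several orbits. A block of $G^Z$, where $Z$ is a block of $G$, is again a block of $G$.

A transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular. The centralizer of a transitive group is semiregular, so every group with a transitive minimal normal subgroup is semiprimitive. The following combines \cite[Theorem~2]{Se}, \cite[Lemma~1]{Do} and \cite[Theorems~1--3, Tables~1--2]{DHM}.

\begin{Theorem}\label{known}
A semiprimitive group of degree $m$ without a regular set is $A_m$, $S_m$, $GL(2,3)$ acting on the eight nonzero vectors, or one of $43$ primitive groups, called \emph{exceptional}. Fifteen exceptional groups are affine, of degree $5,7,8,9,16$ or $32$. The other $28$ are listed in Table~\ref{t:1}.
\end{Theorem}

\begin{table}[ht]
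\caption{The exceptional almost simple groups.}\label{t:1}
\small
\begin{tabular}{|c|l|l|}
\hline
Degree & $D=3$ & $D=4$\\ \hline
6 & $PSL(2,5)$ & $PGL(2,5)$\\
7 & & $PSL(3,2)$\\
8 & $PSL(2,7)$, $PGL(2,7)$ & \\
9 & $PSL(2,8)$, $P\Gamma L(2,8)$ & \\
10 & $S_5$, the five groups from $PSL(2,9)$ to $P\Gamma L(2,9)$ & \\
11 & $PSL(2,11)$ & $M_{11}$\\
12 & $PGL(2,11)$, $M_{11}$ & $M_{12}$\\
13 & $PSL(3,3)$ & \\
14 & $PGL(2,13)$ & \\
15 & $PSL(4,2)\cong A_8$ & \\
17 & $PSL(2,16).2$, $P\Gamma L(2,16)$ & \\
21 & $P\Gamma L(3,4)$ & \\
22 & $M_{22}$, $M_{22}.2$ & \\
23 & $M_{23}$ & \\
24 & $M_{24}$ & \\ \hline
\end{tabular}
\end{table}

Call a transitive group \emph{small} if it is exceptional or has degree $2\leq m\leq6$. Recall that a \emph{base} is a set of points with trivial pointwise stabilizer. By $|P|_2$ we denote the order of a Sylow $2$-subgroup of $P$.

\begin{Lemma}\label{small}
A small group $P$ of degree $m$ has a base of size $b\leq7$ such that $|P|\leq(10-b)^{m-1}$. Moreover, $|P|\leq e^{m-1}|P|_2^{2/3}$.
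\end{Lemma}

\begin{proof}
If $m\leq6$, then we may take $b\leq5$, and $m!\leq5^{m-1}$. The ratio $|P|/|P|_2^{2/3}$ does not increase on passing to a subgroup. For $S_2,\ldots,S_6$ it is at most $2,4,6,30,114$, respectively, which is less than $e^{m-1}$.

Let $P$ be exceptional and $m\geq7$. The group $AGL(j,p)$ has a base of size $j+1$, and $P\Gamma L(j,q)$ has a base of size $j+2$ on projective points. This gives $b\leq6$ for the affine and projective groups on the list. The remaining ones are $S_5$, $PSL(2,11)$, $M_{22}.2$ and Mathieu groups, and these have $b\leq7$, with equality for $M_{24}$.

In the degrees $7,9,10,11,13,14,15,16,17$ the largest orders are
$$168,\ 1512,\ 1440,\ 7920,\ 5616,\ 2184,\ 20160,\ 322560,\ 16320.$$
In degrees at least $21$ all orders are below $4\cdot10^8<e^{20}$. In degrees $8$ and $12$ the orders are at most $336$ and $7920$, apart from $|AGL(3,2)|=1344$ and $|M_{12}|=95040$. Hence $|P|\leq e^{m-1}$ except for these two groups. Both of them satisfy $|P|\leq3^{m-1}$ and $|P|_2=64$, which suffices.
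\end{proof}

The next lemma supplies the cases of our induction. The staircase set at the end of its proof is taken from \cite[Section~2]{DuHM}.

\begin{Lemma}\label{four}
For every permutation group $H\neq1$ on $X$ one of the following holds.
\begin{enumerate}
\item[(a)] There is a block $Z$ such that $H^Z$ is small.
\item[(b)] There is a block $Z$ with $|Z|\geq2$ and $H^Z=1$.
\item[(c)] There are an invariant set $W\neq\emptyset$, a subset $S\subseteq W$, and an invariant partition of $W$ into parts $Z$ with $|Z|\geq7$ and $(H_S)^Z=1$.
\item[(d)] There is a block $Z$ with $|Z|\geq7$ such that $H$ contains every $3$-cycle supported in $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that (a), (b) and (c) fail. Let $Z$ be a block with $|Z|\geq2$ and $H^Z$ transitive. Then $|Z|\geq7$ and $H^Z$ is not exceptional. Also, $H^Z$ has no regular set $S_1$. Otherwise (c) would hold for the partition into the distinct translates $Zt_i$, with $S=\bigcup S_1t_i$. Finally, $H^Z\neq GL(2,3)$, since this group has blocks of size $2$. So Theorem~\ref{known} gives:
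\begin{itemize}
\item[($*$)] if $H^Z$ is semiprimitive, then it is $A_m$ or $S_m$, where $m=|Z|\geq7$.
\end{itemize}

Let $M$ be a minimal normal subgroup of $H$, and $\Delta$ any nontrivial orbit of $M$. If $Z\subseteq\Delta$ is a minimal block with $|Z|\geq2$, then $H^Z$ is primitive and $M^Z$ is a transitive normal subgroup of it. By ($*$), $M$ is nonabelian. Thus $M=T_1\times\cdots\times T_k$ with isomorphic nonabelian simple groups $T_i$.

Put $P=H^\Delta$ and write $M^\Delta=N_1\times\cdots\times N_j$, where the $N_i$ are minimal normal subgroups of $P$. Fix $\delta\in\Delta$, and let $\Delta_i$ be its $N_i$-orbit, which is a block. The kernel of $N_i$ on $\Delta_i$ is normal in the transitive group $M^\Delta$ and fixes $\delta$, so it is trivial. Since $P=P_\delta M^\Delta$, the group $P_\delta$ permutes the simple factors of $N_i$ transitively. Hence $N_i$ induces a transitive minimal normal subgroup of $P^{\Delta_i}$. By ($*$), $N_i\cong A_m$ acts naturally on $\Delta_i$. Here $m\geq7$ is determined by $M$.

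The stabilizer of $\delta$ in $M^\Delta$ normalizes each $(N_i)_\delta\cong A_{m-1}$, and this subgroup is self-normalizing in $N_i$. So the stabilizer is $\prod(N_i)_\delta$, and we may identify $\Delta$ with $\{0,\ldots,m-1\}^j$. As $P$ normalizes every $N_i$, we have $P\leq S_m\times\cdots\times S_m$. If $j\geq2$, the set of tuples with $a_1+\cdots+a_j\leq m-1$ is regular for $P$, because the number of its elements with $a_i=v$ strictly decreases with $v$. Therefore $j=1$.

We have shown that each nontrivial orbit of $M$ is a natural orbit of one factor $T_i\cong A_m$, and is fixed pointwise by the other factors. So the supports of the $T_i$ are disjoint, and $Z=\supp T_1$ is a block. Since $m\geq7$, we can write $Z=[m]\times[t]$ with $T_1$ acting on the first coordinate. If $t=1$, then (d) holds.

Suppose that $t\geq2$. The columns of $Z$ are the orbits of $T_1$, and the rows are the classes of points with the same stabilizer in $T_1$. As $H_Z$ normalizes $T_1$, rows and columns are blocks. Since (b) fails, the group induced on a row has a nontrivial orbit. This orbit is a block, so $t\geq7$.

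If $t\leq m$, choose $S_1\subseteq Z$ with exactly $i$ points in the $i$-th column. Let $W$ be the union of the distinct translates $Zt_i$, and let $S=\bigcup S_1t_i$. An element of $H_S$ that preserves a row of $Zt_i$ preserves all columns of $Zt_i$, and so it fixes that row pointwise. Thus (c) holds for the partition of $W$ into rows. If $t>m$, we exchange the roles of rows and columns. In both cases we have a contradiction.
\end{proof}

\section{Actions with frames}\label{s:fr}

It is a standard idea (see \cite{Ch,DuHM}) to replace a block $Z$ by a single point whose labels are the regular orbits of $G^Z$ on the labelings of $Z$. For a block of size $m$ this divides the number of labelings by at least $|G^Z|$. To reach the factor $e$ we can afford only $e^{m-1}$, and already $|S_4|>e^3$. We therefore leave a $2$-subgroup of $G^Z$ unbroken and carry it along in the induction.

A \emph{system} consists of a group $G$ acting on a set $X$ and acting faithfully on a set $F$, together with $G$-invariant functions $r:X\to\{1,2,\ldots\}$ and $w:X\to(0,\infty)$. The set $F$ is partitioned into nonempty sets $F_x$, $x\in X$, with $F_xg=F_{xg}$. The elements of $F_x$ are the \emph{frames} at $x$, and $h(x)=|F_x|$. For $Y\subseteq X$ we write $F_Y=\bigcup_{x\in Y}F_x$, and $f(Y)=\prod_{x\in Y}f(x)$ for any numerical function $f$. By $G[Y]$ we denote the subgroup acting trivially on $F\setminus F_Y$. We require that
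\begin{enumerate}
\item[(S1)] for each $x$, the group induced by $G_x$ on $F_x$ is a semiregular $2$-group;
\item[(S2)] $|G[Y]|\leq w(Y)$ for all $Y\subseteq X$.
\end{enumerate}
Both conditions are inherited by subgroups of $G$.

A \emph{labeling} of $Y$ gives each $x\in Y$ a label from $[r(x)]$. A \emph{marking} of $Y$ gives each $x\in Y$ such a label and also a frame from $F_x$. The system is \emph{breakable} if some marking of $X$ has trivial stabilizer in $G$. A point $x$ is \emph{good} if
$$r(x)\geq10\qquad\text{and}\qquad (r(x)-7)\,h(x)^{2/3}\geq e\,w(x).$$

For a block $Z\subseteq X$ we use the following notation. Let $L$ be the group induced by $G_Z$ on $F_Z$, and $K$ the kernel of the action of $L$ on $Z$. Let $E=G[Z]$, regarded as a normal subgroup of $L$.

\begin{Lemma}\label{contract}
Suppose that $L$ has at least $s\geq1$ regular orbits on the markings of $Z$. Let $Q$ be a $2$-subgroup of $L$, and $\gamma=|E:E\cap Q|$. Then there is a system for a subgroup of $G$ in which every translate of $Z$ is replaced by one point $z$ with
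$$r(z)=s,\qquad h(z)=|Q|,\qquad w(z)=w(Z)/\gamma,$$
and all other points keep their data. If this system is breakable, then so is the original one.
\end{Lemma}

\begin{proof}
Let $Z_i=Zt_i$ be the distinct translates. Call the restriction of an element of $G$ to $F_Z$ a \emph{chart}. By composition, $L$ acts on the charts from the left and $G$ from the right. Let $\Phi_i=Qt_i$ be the $Q$-orbit of the chart given by $t_i$, and let $G_0$ be the stabilizer of $\bigcup\Phi_i$ in $G$. The new system has the group $G_0$, and $Z_i$ is replaced by a point $z_i$ whose set of frames is $\Phi_i$.

An element $g\in G_0$ fixing $z_i$ acts on $\Phi_i$ as right multiplication by $t_igt_i^{-1}$ acts on $Q$. This gives (S1). It also shows that $g$ is trivial on $\Phi_i$ exactly when it is trivial on $F_{Z_i}$. In particular, $G_0$ is faithful on the new frames.

To check (S2), let $Y'$ be a set of points of the new system. Put $I=\{i:z_i\in Y'\}$, and let $Y$ arise from $Y'$ by replacing these $z_i$ with $Z_i$. Then $G_0[Y']=G_0\cap G[Y]$. The group $G[Y]$ contains the direct product $N=\prod_{i\in I}G[Z_i]$. An element $(g_i)$ of $N$ lies in $G_0$ if and only if $t_ig_it_i^{-1}\in E\cap Q$ for all $i\in I$. Hence
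$$|G[Y]:G_0[Y']|\geq|N:N\cap G_0|=\gamma^{|I|},$$
and so $|G_0[Y']|\leq w(Y)/\gamma^{|I|}=w(Y')$.

Finally, take a marking of the new system with trivial stabilizer, and let it give $z_i$ the frame $\phi_i$ and the label $a_i$. Let $c_1,\ldots,c_s$ be markings of $Z$ from different regular orbits of $L$. Give $Z_i$ the image of $c_{a_i}$ under $\phi_i$, and keep the marking of the other points. Suppose that $g\in G$ preserves the result and $Z_ig=Z_j$. Then $\phi_ig\phi_j^{-1}\in L$ maps $c_{a_i}$ to $c_{a_j}$. Therefore $a_i=a_j$ and $\phi_ig=\phi_j$, which implies $\Phi_ig=\Phi_j$. Thus $g$ lies in $G_0$ and preserves the marking of the new system, so $g=1$.
\end{proof}

We call this operation \emph{contracting} $Z$. In most cases it is enough to count labelings instead of markings.

\begin{Lemma}\label{count}
Let $|Z|=m$, and let $u$ be a function on $Z$ with $u(x)h(x)^{2/3}\geq e\,w(x)$. Suppose that $P=G^Z=L/K$ has at least $s_0\geq10$ regular orbits on the labelings of $Z$. Let $Q_0=Q/K$ be a $2$-subgroup of $P$, and $\gamma=|E:E\cap Q|$. If
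\begin{equation}\label{test}
(s_0-7)\,|Q_0|^{2/3}\,\gamma\geq e^{1-m}u(Z),
\end{equation}
then $Z$ can be contracted so that the new points are good.
\end{Lemma}

\begin{proof}
By (S1), $K$ is a $2$-group acting semiregularly on the $h(Z)$ choices of frames on $Z$. So $Q$ is a $2$-group and $|K|$ divides $h(Z)$. A marking whose labeling has trivial stabilizer in $P$ has trivial stabilizer in $L$. Hence $L$ has at least $s=s_0h(Z)/|K|\geq s_0$ regular orbits on markings. Now
\begin{align*}
(s-7)|Q|^{2/3}&\geq(s_0-7)\,|Q_0|^{2/3}\,h(Z)\,|K|^{-1/3}
\geq(s_0-7)\,|Q_0|^{2/3}\,h(Z)^{2/3}\\
&\geq e^{1-m}u(Z)h(Z)^{2/3}/\gamma\geq e\,w(Z)/\gamma,
\end{align*}
and Lemma~\ref{contract} applies.
\end{proof}

\section{Proof of the bound for arbitrary groups}\label{s:pr}

\begin{Proposition}\label{break}
A system in which all points are good is breakable.
\end{Proposition}

\begin{proof}
We use induction on $|X|$. If $G$ is trivial on $X$, then by (S1) every marking has trivial stabilizer. Otherwise we apply Lemma~\ref{four} to $H=G^X$. In each of the four cases we pass to a smaller system with only good points, whose breakability implies that of the given one. Throughout, $u=r-7$ and $m=|Z|$. When $G^Z$ is transitive, we write $r,u,h,w$ for the constant values of these functions on $Z$.
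\smallskip

\emph{Step 1. Cases} (a) \emph{and} (b). In case (b) all $s_0=r(Z)\geq u(Z)+7$ labelings of $Z$ form regular orbits, and \eqref{test} holds with $Q_0=1$.

In case (a) take a base of $P=G^Z$ of size $b$ as in Lemma~\ref{small}. Consider the labelings in which the base points get distinct labels that are not used elsewhere in $Z$. They have trivial stabilizers, and there are at least $r(r-b)^{m-1}$ of them. Since $(r-b)^{m-1}\geq|P|$, the number $s_0$ of regular orbits satisfies $s_0\geq r\geq10$ and
$$s_0|P|\geq(u+7)(r-b)^{m-1}\geq u^m+7|P|.$$
If $Q_0$ is a Sylow $2$-subgroup of $P$, then Lemma~\ref{small} gives $(s_0-7)|Q_0|^{2/3}\geq e^{1-m}u^m$. So \eqref{test} holds.
\smallskip

\emph{Step 2. Case} (c). Replace $G$ by $G_S$, and on $W$ replace $r$ by $\lfloor r/2\rfloor$. If the resulting system is breakable, then so is the given one. Indeed, after adding $\lfloor r(x)/2\rfloor$ to the label of each $x\in S$ we obtain a marking whose stabilizer in $G$ must preserve $S$.

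Now contract the parts of $W$, one orbit of parts at a time. Each part $Z$ not yet contracted remains a block with trivial induced group. The number of its labelings is
$$s_0=\prod_{x\in Z}\Big\lfloor\frac{r(x)}2\Big\rfloor\geq\prod_{x\in Z}\Big(\frac{u(x)}2+3\Big)\geq2^{-m}u(Z)+3^m\geq e^{1-m}u(Z)+10,$$
where $r$ and $u$ are the original functions and we used $m\geq7$. So Lemma~\ref{count} applies with $Q_0=1$. At the end all points are good again.
\smallskip

\emph{Step 3. Case} (d) \emph{with $r>m$.} Each $3$-cycle on $Z$ is induced on $X$ by an element $g\in G$ of $3$-power order. By (S1), $g$ acts trivially on $F_x$ for every point $x$ that it fixes. In particular, $g\in E$. We call $g$ a \emph{lift} of the $3$-cycle. By Stirling's inequality $m!\geq\sqrt{2\pi m}\,(m/e)^m$, it follows that
\begin{equation}\label{stir}
|E:E\cap K|\geq m!/2\geq e\,(m/e)^m.
\end{equation}
These remarks hold for every $r$.

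If $r>m$, the injective labelings of $Z$ give at least $s_0=\binom rm\geq r\geq10$ regular orbits. We have $s_0-7\geq(u/m)^m$. This is clear for $u<m$, and for $u\geq m$ it follows from $\binom{u+7}m\geq\binom um+7$. By \eqref{stir}, the inequality \eqref{test} holds with $Q_0=1$.
\smallskip

\emph{Step 4. Case} (d) \emph{with $r\leq m$.} Now $m\geq10$, and the frames have to make up for the missing labels. Write $Z=[m]$, and let $L^*$ be the subgroup of $L$ acting trivially on $F_1\cup F_2$. It contains the lifts of the $3$-cycles on $\{3,\ldots,m\}$, so it is transitive on this set. For $i\geq3$ the stabilizer $L^*_i$ induces on $F_i$ a semiregular group, whose order $n\leq h$ does not depend on $i$. Hence $L^*$ has
$$q=(r-2)h/n$$
orbits on the pairs consisting of a frame from $F_3\cup\cdots\cup F_m$ and a label from $\{3,\ldots,r\}$. Each of these orbits contains a pair at each of the points $3,\ldots,m$.

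Give the points $1$ and $2$ fixed frames and the labels $1$ and $2$. For every set of $m-2$ of the $q$ orbits, choose one marking of $Z$ which extends this and gives the points $3,\ldots,m$ one pair from each orbit in the set. Suppose that $l\in L$ maps one of the chosen markings to another. By (S1), $l\in L^*$. So the two sets of orbits coincide, and hence so do the two markings. Then $l$ fixes every point of $Z$ together with its frame, and $l=1$. Thus $L$ has at least $s=\binom q{m-2}$ regular orbits on markings.

Next we bound $|E|$ from below. Let $i\geq3$ and $l\in L_i^*$, and let $g$ be a lift of the cycle $(1\,2\,i)$. The conjugate $g^{-1}lg$ is trivial on $F_2\cup F_i$, preserves $F_1$, and agrees with $l$ elsewhere. Therefore the commutator $(g^{-1}lg)^{-1}l$ lies in $E\cap K$, agrees with $l$ on $F_i$, and is trivial outside $F_1\cup F_i$. Multiplying such elements for $i=3,\ldots,m$ we get $|E\cap K|\geq n^{m-2}$. By \eqref{stir},
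$$|E|\geq n^{m-2}(m/e)^m.$$

Put $w'=w^m/|E|$. By (S2), $w'\geq1$. The points of $Z$ are good, so $q\geq uh/n\geq e\,w\,h^{1/3}/n$, and
$$\Big(\frac qm\Big)^m\geq\frac{w'\,|E|\,h^{m/3}}{n^m(m/e)^m}\geq\frac{w'h^{m/3}}{n^2}\geq w'\Big(\frac hn\Big)^2\geq1.$$
Thus $q\geq m$. On the other hand, $r\leq m$ gives $q/m\leq h/n$. Consequently,
$$s=\binom q{m-2}\geq\binom m{m-2}\Big(\frac qm\Big)^{m-2}\geq45\,w'.$$
Contract $Z$ by Lemma~\ref{contract} with $Q=1$. The new points have $s\geq45w'$ labels, one frame and weight $w'\geq1$, so they are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Write $\lambda=\lambda(G,X)$, and note that $\lambda>1$. Let $1\neq H\leq G$. A distinguishing labeling with $d$ labels restricts to a labeling of $\supp H$ with a regular $H$-orbit. This orbit contains no constant labeling, so $|H|<d^{|\supp H|}$. This is the lower bound.

For the upper bound take $F_x=\{x\}$, $w(x)=\lambda$ and $r(x)=\lceil e\lambda\rceil+7$ for all $x$. Then (S2) holds by the definition of $\lambda$, and all points are good. Proposition~\ref{break} yields a distinguishing labeling.

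For the last assertion call $Y$ \emph{tight} if $|G[Y]|=\lambda^{|Y|}$. The support of a subgroup attaining the maximum is a nonempty tight set. If $Y$ and $Y'$ are tight, then
$$|G[Y\cup Y']|\geq\frac{|G[Y]|\,|G[Y']|}{|G[Y\cap Y']|}\geq\lambda^{|Y\cup Y'|},$$
so $Y\cup Y'$ is tight. Hence the union of all tight sets is tight, nonempty and $G$-invariant. If $G$ is transitive, this union is $X$.
\end{proof}

The last argument shows that $\lambda$ can always be computed from the normal subgroups $G[Y]$, where $Y$ is a union of orbits. We do not know whether the summand $7$ in Theorem~\ref{general} can be omitted.

\section{Almost simple groups and graphs with $D>2$}\label{s:as}

We need a form of the Motion Lemma of Russell and Sundaram \cite{RS}.

\begin{Lemma}\label{motion}
Let a permutation group $U$ have $\nu$ subgroups of prime order, and let each of its nonidentity elements move at least $\mu$ points. If $\nu\leq2^{\mu/2}$, then $U$ has a regular set.
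\end{Lemma}

\begin{proof}
Each subgroup of prime order preserves at most the fraction $2^{-\mu/2}$ of all subsets, and all these subgroups preserve the empty set. So some subset is preserved by none of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X_0$ be the set of fixed points of $T$. By an orbit we mean below a nontrivial orbit of $T$. The group $G$ permutes these orbits and preserves $X_0$.
\smallskip

\emph{Step 1. The group $T$ is not simple.} Choose an orbit $\Omega$ on which $Z(T)$ acts nontrivially. By the three subgroups lemma, a subgroup normalized by a normal quasisimple subgroup either contains it or centralizes it. Applying this to $T^\Omega\unlhd G^\Omega$, we see that $G^\Omega$ is semiprimitive. It is nonsolvable, and it is imprimitive because $Z(T)$ is intransitive on $\Omega$. By Theorem~\ref{known}, $G^\Omega$ has a regular set $S$. Passing to the complement if necessary, we may assume that $|S|\geq2$.

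Add to $S$ one point from every other orbit. An element $g$ preserving the resulting set preserves $\Omega$, and so it lies in the kernel of $G_\Omega$ on $\Omega$. This kernel centralizes $T$, whence $g\in Z(T)$. Since $g$ fixes a point in each orbit, $g=1$. Thus $D(G,X)=2$.
\smallskip

\emph{Step 2. The possible orbits.} From now on $T$ is simple. For each orbit $\Omega$ the group $G_\Omega$ is faithful on $\Omega$ and has the transitive minimal normal subgroup $T$. A regular set for $G_\Omega$ in $\Omega$ is nonempty, and so it is regular for $G$. Such a set does not exist in the cases (1)--(3). By Theorem~\ref{known}, we may thus assume that each $\Omega$ is \emph{natural}, that is $T^\Omega=Alt(\Omega)$, or that $G^\Omega$ is in Table~\ref{t:1}.

In all these cases $T$ is primitive on $\Omega$. So $G_\Omega$ acts on $\Omega$ as it acts by conjugation on the class of point stabilizers of $T$. Two orbits are equivalent exactly when their classes are equal. By \cite{At}, the class is determined by $T$ and $|\Omega|$, except for $A_6$, $PSL(3,2)$, $PSL(2,11)$, $M_{12}$, $PSL(3,3)$, $A_8$, $PSL(3,4)$ in the degrees $6,7,11,12,13,15,21$, respectively. There we have two classes, exchanged by an outer automorphism. We mark the second one with a prime.
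\smallskip

\emph{Step 3. All orbits are natural and equivalent.} Then $G\leq S_n$, also for $n=6$, because $G$ preserves the class of point stabilizers. As in \cite{KWZ,GK}, we view a labeling of $X\setminus X_0$ with $d$ labels as an $n\times k$ matrix, whose columns are the orbits. It is distinguishing for $T$ if and only if it has at least $n-1$ distinct rows. So $d^k\geq n-1$ is necessary, and for $G=T$ it is sufficient. If $G=S_n$ has the same orbits as $T$, then the condition is that all rows are distinct, that is, $d^k\geq n$.

In the remaining cases the odd permutations move a point of $X_0$ or exchange two columns. Let $d^k\geq n-1$, and choose the first $n-1$ rows distinct. In the first case we label the moved point differently from the rest of $X_0$. In the second case we choose the last row so that the label $1$ occurs a different number of times in the two columns. Then no odd permutation preserves the labeling. This proves (1).
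\smallskip

\emph{Step 4. There is one orbit $\Omega$, and it is not natural.} We claim that $D(G,X)=D(G_1,\Omega)$. By Theorem~\ref{known}, this gives (2) if $G_1$ is in Table~\ref{t:1}, and $D=2$ otherwise. The inequality $\geq$ is clear. If $G/G_1$ is abelian, then it has a regular set in $X_0$, and the converse inequality follows. By Table~\ref{t:1}, the only other possibility is $G=P\Gamma L(3,4)$ and $G_1=T$. Then the stabilizer of a suitable point of $X_0$ is a proper subgroup of $G$ containing $T$. It is not exceptional, so both sides equal $2$.
\smallskip

\emph{Step 5. Two equivalent orbits that are not natural.} We begin with a remark on any two orbits $\Omega\neq\Omega'$. Put $J=G_\Omega\cap G_{\Omega'}$. Call a pair of sets $A\subseteq\Omega$, $B\subseteq\Omega'$ \emph{rigid} if $J_A\cap J_B=1$, and \emph{balanced} if $2|A|=2|B|=|\Omega|=|\Omega'|$. If there is a rigid pair that is not balanced, then $D(G,X)=2$. Indeed, after taking complements where necessary, $A$ and $B$ are nonempty and $(|A|,|\Omega|)\neq(|B|,|\Omega'|)$. Then the stabilizer of $A\cup B$ lies in $J$, and is trivial.

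Now let $\Omega$ and $\Omega'$ be equivalent and not natural. By Step~2 we may identify them as $J$-sets. An optimal distinguishing labeling for $G^\Omega$ has at most four labels, which we take from $\{0,1\}^2$. Its two coordinates define a rigid pair $(A,B)$, and then $(A,A\triangle B)$ is rigid too. If both pairs are balanced, then each of the four labels is used $|\Omega|/4$ times. By Table~\ref{t:1}, this forces $T=M_{12}$. In that case an element of $G$ exchanging $\Omega$ and $\Omega'$ would preserve their class of stabilizers and so lie in $T$, which is absurd. Hence $A\cup B$ is regular. In all cases $D(G,X)=2$.
\smallskip

\emph{Step 6. Two inequivalent orbits, not both of size $6$.} We find a rigid pair that is not balanced. The group $J$ preserves both classes of stabilizers. So $J\leq S_5$, $S_6$ or $P\Gamma L(3,4)$ for $T=A_5$, $A_6$ or $PSL(3,4)$, respectively, and we may work with these larger groups. In the other cases that occur, $J=T$. Up to automorphisms of $T$, the list below is complete. A balanced pair could arise only for $M_{12}$.

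For $T=A_5$ the sizes are two of $5,6,10$. If one orbit has size $10$, it consists of the edges of $K_5$. Let $A$ be a Hamiltonian path. Its stabilizer has order $2$, and for $B$ we take a point of the other orbit moved by it. For the sizes $5$ and $6$, let $A$ be two of the five points. Its stabilizer acts on the six points as the symmetry group of a hexagon, which has a regular set.

For $T=A_6$ we have $\Omega=[6]$, and $\Omega'$ consists of the ten partitions of $[6]$ into two triples. Take
$$A=\{5,6\},\qquad B=\{156|234,\ 256|134,\ 125|346,\ 235|146\}.$$
A permutation preserving $A$ and $B$ preserves $\{1,2\}$, by the first two partitions. By the last two, it cannot exchange $5$ and $6$, since it would then send $2$ to $4$. So it fixes $5$, $6$ and $2$, and then also $1$, $3$ and $4$.

In the following cases Lemma~\ref{motion} gives a regular set $B\subseteq\Omega'$ for $U=J_A$. Here $v_1,\ldots,v_4$ is a basis of $\mathbb F_2^4$, and the last two columns are an upper bound for $\nu$ and a lower bound for $\mu$ on $\Omega'$.
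\begin{center}\small
\begin{tabular}{|l|c|c|l|c|c|c|}
\hline
$T$ & $\Omega$ & $\Omega'$ & $A$ & $U$ & $\nu$ & $\mu$\\ \hline
$PSL(3,2)$ & 7 & $7'$, 8 & a triangle & $S_3$ & 4 & 4\\
$PSL(2,11)$ & 11 & $11'$, 12 & two points & order 12 & 11 & 8\\
$M_{11}$ & 11 & 12 & four points & $S_4$ & 13 & 8\\
$PSL(3,3)$ & 13 & $13'$ & a quadrangle & $S_4$ & 13 & 8\\
$PSL(3,4)$ & 21 & $21'$ & a quadrangle & $S_4\times C_2$ & 47 & 14\\
$PSL(4,2)$ & 15 & $15'$ & $v_1,\ldots,v_4,\ v_1+v_2,\ v_2+v_3$ & dihedral, order 8 & 5 & 8\\ \hline
\end{tabular}
\end{center}
In the last row, $A$ contains exactly two lines, which meet in $v_2$. So $U$ fixes $v_2$ and $v_4$, and acts on the other four points as the group of a square.

The same $A$ works for $PSL(4,2)\cong A_8$ when $|\Omega'|=8$. The group $U$ contains the two transvections that add $v_2$ to $v_1$, respectively to $v_3$, and fix the other basis vectors. Transvections correspond to the fixed-point-free involutions of $A_8$, both classes having size $105$. The other three involutions of $U$ move at least four points. So the proportion of subsets of $\Omega'$ that are not regular is at most $2/16+3/4<1$.

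Finally, let $T=M_{12}$ and $|A|=5$, so that the pair will not be balanced. Then $U\cong S_5$ preserves the hexad containing $A$. The stabilizer of the partition of $\Omega$ into this hexad and its complement is also the stabilizer of a two-element subset of $\Omega'$, and it acts on the other ten points of $\Omega'$ as $P\Gamma L(2,9)$; see \cite{At}. The pointwise stabilizer $M_{10}$ of the two points has no subgroup $S_5$. So the stabilizer in $U$ of one of them is $A_5$. It acts primitively on the ten points and is not exceptional. Let $B$ consist of that point and a regular set for $A_5$.
\smallskip

\emph{Step 7. The remaining case.} Now $T=A_6$, all orbits have size $6$, and there are inequivalent orbits $\Omega,\Omega'$. We write elements of $S_6$ as permutations of $\Omega=[6]$.

If $k\geq3$, we may assume that a third orbit $\Omega''$ is equivalent to $\Omega$. Take $\{1,2,5\}$ in $\Omega$, the set $\{1,2,3,4\}$ in $\Omega''$, and a point of $\Omega'$ moved by $(1\,2)(3\,4)$. The stabilizer of the union preserves each of the three orbits and lies in $\langle(1\,2),(3\,4)\rangle$. Transpositions have no fixed points on $\Omega'$, so this stabilizer is trivial and $D(G,X)=2$.

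Let $k=2$. Label the sets $\{1,2\},\{3,4\},\{5,6\}$ of $\Omega$ with three different labels. Their common stabilizer in $S_6$ is abelian, so it can be broken with two labels on $\Omega'$. No element exchanging the orbits preserves this labeling, whence $D(G,X)\leq3$.

Suppose that $A\subseteq\Omega$ and $B\subseteq\Omega'$ satisfy $T_A\cap T_B=1$. Then $|T_A|\leq\binom63=20$, so $|A|=3$ and $|T_A|=18$. Let $R$ be the Sylow $3$-subgroup of $T_A$. Since $N_T(R)/R$ is cyclic of order $4$, the group $T_A$ is the only subgroup of order $18$ containing $R$. So it is also the stabilizer of each of the two $R$-orbits, of size $3$, in $\Omega'$. Therefore $B$ has at most $3\cdot3<18$ images under $T_A$, a contradiction. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $G=Aut(\G)$ and $D(\G)\neq2$, so that one of the cases of Theorem~\ref{main} holds. In case (1), let $S_n$ act in parallel on all the $\Omega_i$ and fix the other vertices. It has the same orbits on ordered pairs of vertices as $T$, so it is contained in $G$. Since $|G|\leq n!$, it equals $G$.

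In the cases (2) and (3), the stabilizer in $T$ of any vertex outside $\Omega_1$ is transitive on $\Omega_1$. So every such vertex is joined to all of $\Omega_1$ or to none of it. If $\Omega_1$ were a clique or an independent set, then $G$ would contain $Sym(\Omega_1)$. As $G_{\Omega_1}$ is faithful on $\Omega_1$, this would force $T=Alt(\Omega_1)$ with $k=1$, which is not the case.

Hence $T$ is not $2$-transitive on $\Omega_1$. By Table~\ref{t:1}, $T=A_5$, $k=1$ and $|\Omega_1|=10$, and $\Omega_1$ induces the Petersen graph or its complement. The automorphism group $S_5$ of this subgraph, extended by the identity outside $\Omega_1$, is contained in $G$ and so equals $G$. Thus $D(\G)=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. O. Albertson, K. L. Collins, Symmetry breaking in graphs, Electron. J. Combin. 3 (1996), R18.

\bibitem{CNS} P. J. Cameron, P. M. Neumann, J. Saxl, On groups with no regular orbits on the set of subsets, Arch. Math. 43 (1984), 295--296.

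\bibitem{Ch} M. Chan, The distinguishing number of the direct product and wreath product action, J. Algebraic Combin. 24 (2006), 331--345.

\bibitem{CDMR} L. Chen, A. Devillers, L. Morgan, F. Rober, The distinguishing number of complete bipartite and crown graphs, arXiv:2601.15913.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

\bibitem{DHM} A. Devillers, S. Harper, L. Morgan, The distinguishing number of quasiprimitive and semiprimitive groups, Arch. Math. 113 (2019), 127--139.

\bibitem{Do} S. Dolfi, Orbits of permutation groups on the power set, Arch. Math. 75 (2000), 321--327.

\bibitem{DuHM} H. Duyan, Z. Halasi, A. Mar\'oti, A proof of Pyber's base size conjecture, Adv. Math. 331 (2018), 720--747.

\bibitem{GK} M. Grech, A. Kisielewicz, Distinguishing actions of symmetric groups and related graphs, arXiv:2009.09275.

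\bibitem{GKs} M. Grech, A. Kisielewicz, Distinguishing simple groups, arXiv:2001.06300.

\bibitem{KWZ} S. Klav\v zar, T.-L. Wong, X. Zhu, Distinguishing labellings of group action on vector spaces and graphs, J. Algebra 303 (2006), 626--641.

\bibitem{RS} A. Russell, R. Sundaram, A note on the asymptotics and computational complexity of graph distinguishability, Electron. J. Combin. 5 (1998), R23.

\bibitem{Se} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, Bull. London Math. Soc. 29 (1997), 697--704.

\bibitem{Ty} J. Tymoczko, Distinguishing numbers for graphs and groups, Electron. J. Combin. 11 (2004), R63.

\end{thebibliography}

\end{document}
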